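\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\DeclareMathOperator{\dad}{dad}
\DeclareMathOperator{\asdim}{asdim}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}

\title{On the dynamic asymptotic dimension of expansive systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract.}
We determine the dynamic asymptotic dimension of the groupoids of a mixing Smale space. For the stable and unstable groupoids it is the covering dimension of the local stable and unstable sets, respectively, and for the homoclinic groupoid it is the covering dimension of the space. This replaces the finiteness theorem of Deeley and Strung by exact values. We show by example that the third number can be smaller than the sum of the first two.

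The formula for the stable relation needs no local product structure. We prove it for every expansive homeomorphism of a compact metric space and for every strong stable foliation of a closed manifold.

\paragraph{Mathematics Subject Classification (2020).} 37D20 (22A22, 37B05, 54F45).

\paragraph{Keywords.} Dynamic asymptotic dimension, Smale space, expansive homeomorphism, stable equivalence, covering dimension.

\section*{Introduction}

Dynamic asymptotic dimension was defined by Guentner, Willett, and Yu \cite{GWY}, building on the equivariant covers of Bartels, L\"uck, and Reich \cite{BLR}. It measures how many open sets are needed to cut all the orbits of a groupoid into bounded pieces. Its value enters the estimates of nuclear dimension \cite{GWY} and the vanishing range of groupoid homology \cite{BDGW}.

A basic source of \'etale groupoids that are not given by group actions is hyperbolic dynamics. A Smale space in the sense of Ruelle \cite{Ruelle}, such as a basic set of an Axiom A diffeomorphism, has a stable, an unstable, and a homoclinic groupoid \cite{Putnam,PS}. Deeley and Strung \cite{DS} proved that the stable and unstable groupoids of a mixing Smale space have finite dynamic asymptotic dimension, a key step in the classification of the associated C*-algebras. Their bound comes from a Markov partition, and it leaves open the problem of finding the actual value.

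To our knowledge, the general results obtained since then do not solve this problem. For zero-dimensional unit spaces, dynamic asymptotic dimension has been compared with asymptotic dimension \cite{CJMST,Bonicke} and bounded by the degree of polynomial growth \cite{AB}. For group actions, the comparison has been extended beyond dimension zero \cite{Pilgrim}. The groupoids of a Smale space have unit spaces of arbitrary finite dimension, and in general there is no group on which their orbits are modelled. We obtain the following answer.

\begin{thmA}[Theorem \ref{thm:smale}]
Let $(X,\ph)$ be a mixing Smale space whose local stable and unstable sets have covering dimensions $D^s$ and $D^u$. Its stable, unstable, and homoclinic groupoids satisfy
\[\dad G^s(P)=D^s,\qquad \dad G^u(P)=D^u,\qquad \dad G^h=\dim X.\]
\end{thmA}

The unit space of $G^s(P)$ consists of \emph{unstable} sets, and its dimension does not affect the first formula. The last formula cannot be obtained by adding the other two: Proposition \ref{prop:example} gives a mixing Smale space with $D^s=D^u=2$ and $\dim X\leq 3$.

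Theorem A follows from a result in which Markov partitions are not available.

\begin{thmB}[Theorem \ref{thm:expansive}]
For every expansive homeomorphism of a compact metric space, the dynamic asymptotic dimension and the asymptotic dimension of the stable equivalence relation are both equal to the largest covering dimension of a local stable set.
\end{thmB}

Several ideas in the proof have earlier sources. Obtaining wide covers by pulling back a fixed cover along the dynamics goes back to \cite{BLR}. That self-similarity identifies a large-scale dimension with a topological one is the theme of Buyalo and Lebedeva \cite{BL}, who treat a single metric space. Here all the stable classes must be covered at once, by sets that are open in $X$, without any loss for the transverse directions. We do this by covering $X$ with a fixed number of families of arbitrarily narrow tubes and working in each family at a different scale. The tubes come from Ma\~n\'e's work on expansiveness \cite{Mane}, and the scales are combined as in the finite union theorem of Bell and Dranishnikov \cite{BD}.

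Section \ref{sec:formula} proves the formula in an axiomatic setting. Section \ref{sec:applications} applies it to expansive homeomorphisms, Smale spaces, and foliations, and contains the example. Appendix \ref{app} supplies the facts from dimension theory and does not depend on the other sections.

\section{Contracting relations -- thin covers and the dimension formula}\label{sec:formula}

\subsection{Definitions}

Throughout, $(X,d)$ is a non-empty compact metric space and $\ph$ is a homeomorphism of $X$. We write $B(A,r)$ for the open $r$-neighbourhood of a set $A$ and $\dim$ for covering dimension. For a relation $R\subseteq X\times X$ and $n\in\Z$ put
\[R(x)=\{y\mid (x,y)\in R\},\qquad R_n=\{(x,y)\mid(\ph^nx,\ph^ny)\in R\}.\]
An \emph{$R$-chain} is a finite sequence whose consecutive terms are $R$-related. The \emph{size} of $R$ is $\sup\{d(x,y)\mid (x,y)\in R\}$.

\begin{defi}\label{def:contracting}
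A closed, reflexive, and symmetric relation $R$ on $X$ is \emph{contracting} if:
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} $R_{-1}\subseteq R$, and the size of $R_{-n}$ tends to $0$ as $n\to\infty$;
\item\label{C2} there is $\eta>0$ such that every pair $(x,z)\in R\circ R$ with $d(x,z)\leq\eta$ belongs to $R_{-1}$.
\end{enumerate}
\end{defi}

The reader should think of $R(x)$ as the local stable set of $x$. By \ref{C1}, the relations $R_n$ increase with $n$. For the rest of the section we fix $R$ and $\eta$.

\begin{lem}\label{lem:scales}
\begin{enumerate}[label=(\alph*)]
\item\label{sa} The endpoints of an $R$-chain of diameter at most $\eta$ are $R$-related.
\item\label{sb} There is $a\geq 0$ such that $R_n\circ R_n\subseteq R_{n+a}$ for all $n\in\Z$.
\item\label{sc} For every $m\geq 1$ there is $\eta_m>0$ such that every pair $(x,z)\in R\circ R$ with $d(x,z)\leq\eta_m$ belongs to $R_{-m}$.
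\end{enumerate}
\end{lem}

\begin{proof}
Part \ref{sa} follows from \ref{C2} by induction on the length of the chain.

For \ref{sb}, choose $a\geq0$ such that $R_{-a}$ has size at most $\eta/2$. Then $R_{-a}\circ R_{-a}\subseteq R$ by \ref{C2}, and we apply a power of $\ph$.

For \ref{sc}, put $\eta_1=\eta$ and choose $\eta_{m+1}\leq\eta$ so that $d(x,z)\leq\eta_{m+1}$ implies $d(\ph^{-1}x,\ph^{-1}z)\leq\eta_m$. If such a pair is in $R\circ R$, then $(\ph^{-1}x,\ph^{-1}z)$ is in $R$ by \ref{C2}, and hence in $R_{-m}$ by induction. This says that $(x,z)\in R_{-m-1}$.
\end{proof}

In particular, $G=\bigcup_n R_n$ is an equivalence relation. We will also need its restrictions.

\begin{defi}\label{def:complete}
A \emph{complete subspace} is a subset $T\subseteq X$ equipped with a locally compact topology for which the inclusion is continuous, and such that there are a compact set $L\subseteq T$ and $n\in\Z$ with $R_n(x)\cap L\neq\emptyset$ for all $x\in X$.
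\end{defi}

The space $X$ itself is complete.

\begin{defi}\label{def:dad}
The \emph{dynamic asymptotic dimension} $\dad G|T$ is the least integer $D$, or $\infty$ if there is none, with the following property. For every compact $L\subseteq T$ and every $n$, there are open sets $U_0,\dots,U_D\subseteq T$ covering $L$ and an integer $N$ such that the endpoints of every $R_n$-chain contained in some $U_i\cap L$ are $R_N$-related.

The \emph{asymptotic dimension} $\asdim G|T$ is defined in the same way, with arbitrary subsets in place of open ones.
\end{defi}

Thus $\asdim G=\asdim G|X$ is the asymptotic dimension of the coarse structure generated by the relations $R_n$.

\begin{rem}\label{rem:GWY}
Give $G|T$ the inductive limit topology of the closed subsets $R_n\cap(T\times T)$ of $T\times T$. Its relatively compact subsets are then exactly the subsets of the sets $R_n\cap(L\times L)$ with $L\subseteq T$ compact.

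For an \'etale groupoid, \cite[Definition 5.1]{GWY} asks that for every open relatively compact subset $K$, the sources and ranges of elements of $K$ be covered by open sets $U_0,\dots,U_D$ such that each restriction of $K$ to $U_i$ generates a relatively compact subgroupoid. By the description of relatively compact sets, this agrees with Definition \ref{def:dad} whenever $G|T$ is \'etale.
\end{rem}

For $\delta>0$, a \emph{$\delta$-step} is a pair $(x,y)\in R$ with $d(x,y)\leq\delta$. Our last definition is a substitute for a finite-dimensional transversal.

\begin{defi}\label{def:tubes}
The relation $R$ \emph{has narrow tubes} if there are an integer $q$ and $\tau>0$ such that for every $\rho>0$ there is an open cover $\W_1\cup\dots\cup\W_q$ of $X$ satisfying:
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} each member of the cover lies in $B(R(x),\rho)$ for some $x\in X$;
\item\label{T2} no $\tau$-step joins two different members of the same family $\W_j$.
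\end{enumerate}
\end{defi}

It is essential that $q$ and $\tau$ do not depend on $\rho$.

\subsection{Thin covers}

Call a set $A\subseteq X$ \emph{$(\delta,\eps)$-thin} if every chain of $\delta$-steps in $A$ has diameter at most $\eps$.

\begin{lem}\label{lem:union}
Let $A$ be $(\delta,\eps)$-thin and let $A'$ be $(\delta',\eps')$-thin, where $\eps+2\delta\leq\delta'\leq\min(\eps',\eta)$. Then $A\cup A'$ is $(\delta,3\eps')$-thin.
\end{lem}

\begin{proof}
Consider a chain of $\delta$-steps in $A\cup A'$. If it avoids $A'$, its diameter is at most $\eps$. Otherwise, the part between two consecutive visits to $A'$ has diameter at most $\eps+2\delta\leq\delta'\leq\eta$. By Lemma \ref{lem:scales}\ref{sa}, these two visits form a $\delta'$-step. So the visits to $A'$ form a set of diameter at most $\eps'$. Every other term is within $\eps+\delta\leq\eps'$ of one of them.
\end{proof}

\begin{prop}\label{prop:thin}
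Suppose that $R$ has narrow tubes and that $\dim R(x)\leq D$ for all $x$. Then there are $\delta>0$ and an open cover $V_0,\dots,V_D$ of $X$ by $(\delta,\eta)$-thin sets.
\end{prop}

\begin{proof}
Let $q$ and $\tau$ be as in Definition \ref{def:tubes}. For $\eps>0$, let $\delta(\eps)$ be given by Lemma \ref{lem:uniform}, decreased so that $\delta(\eps)\leq\min(\eps,\eta,\tau)$. We first choose $q$ scales, by downward induction:
\[\eps_q=\eta/3,\qquad \delta_j=\delta(\eps_j),\qquad \eps_{j-1}=\delta_j/5.\]
We then choose the families $\W_1,\dots,\W_q$ for $\rho=\delta_1$.

Let $W\in\W_j$. By \ref{T1}, it lies in $B(R(x),\delta_j)$ for some $x$. By Lemma \ref{lem:uniform}, it is therefore covered by open sets $O_0^W,\dots,O_D^W$ whose $\delta_j$-components have diameter at most $\eps_j$. Put
\[V_{ij}=\bigcup_{W\in\W_j}(W\cap O_i^W),\qquad V_i=V_{i1}\cup\dots\cup V_{iq}.\]
The sets $V_0,\dots,V_D$ are open and cover $X$. By \ref{T2}, a chain of $\delta_j$-steps in $V_{ij}$ stays in a single set $W\cap O_i^W$. Hence $V_{ij}$ is $(\delta_j,\eps_j)$-thin.

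We claim that $V_{i1}\cup\dots\cup V_{ij}$ is $(\delta_1,3\eps_j)$-thin. This is clear for $j=1$. The inductive step is Lemma \ref{lem:union}, which applies because
\[3\eps_{j-1}+2\delta_1\leq5\eps_{j-1}=\delta_j\leq\min(\eps_j,\eta).\]
The case $j=q$ proves the proposition with $\delta=\delta_1$.
\end{proof}

\subsection{The dimension formula}

\begin{thm}\label{thm:formula}
If $R$ is a contracting relation with narrow tubes and $T$ is a complete subspace, then
\[\dad G|T=\asdim G|T=\sup_{x\in X}\dim R(x).\]
\end{thm}

\begin{proof}
Clearly $\asdim G|T\leq\dad G|T$.

Suppose that $\dim R(x)\leq D$ for all $x$. Take $\delta$ and $V_0,\dots,V_D$ from Proposition \ref{prop:thin}, and choose $b\geq 0$ such that $R_{-b}$ has size at most $\delta$. An $R_{-b}$-chain in $V_i$ has diameter at most $\eta$, so its endpoints are $R$-related by Lemma \ref{lem:scales}\ref{sa}. Consequently, for every $n$, the endpoints of an $R_n$-chain in $\ph^{-n-b}(V_i)$ are $R_{n+b}$-related. Intersecting these $D+1$ open sets with $T$ gives $\dad G|T\leq D$.

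Now suppose that $\asdim G|T\leq D$. By completeness, there are a compact $L\subseteq T$, an integer $k$, and a function $p\colon X\to L$, not necessarily continuous, with $(x,p(x))\in R_k$ for all $x$. By Lemma \ref{lem:scales}\ref{sb}, there is $n$ with $R_k\circ R\circ R_k\subseteq R_n$. Take $U_0,\dots,U_D$ and $N$ for this $L$ and $n$, and choose $N'$ with $R_k\circ R_N\circ R_k\subseteq R_{N'}$.

The sets $A_i=p^{-1}(U_i)$ cover $X$. The function $p$ takes an $R$-chain in $A_i$ to an $R_n$-chain in $U_i\cap L$, so the endpoints of the former are $R_{N'}$-related. Hence the endpoints of an $R_{-m}$-chain in $\ph^m(A_i)$ are $R_{N'-m}$-related.

Fix $x\in X$ and $\eps>0$, and take $m\geq1$ so large that $R_{N'-m}$ has size at most $\eps$. By Lemma \ref{lem:scales}\ref{sc}, two points of $R(x)$ at distance at most $\eta_m$ are $R_{-m}$-related. So the $\eta_m$-components of the sets $R(x)\cap\ph^m(A_i)$ have diameter at most $\eps$. Lemma \ref{lem:colours} gives $\dim R(x)\leq D$.
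\end{proof}

\subsubsection*{Remarks}

The covers obtained in the proof are all images of one cover under powers of $\ph$. In particular, the optimal number of sets is achieved with $N-n$ independent of $n$.

Proposition \ref{prop:thin} is related to theorems of Pasynkov \cite{Pasynkov} and Toru\'nczyk \cite{Torunczyk} on maps with $D$-dimensional fibres onto finite-dimensional compacta. We do not assume that the sets $R(x)$ are locally the fibres of such a map.

\section{Expansive homeomorphisms, Smale spaces, and foliations}\label{sec:applications}

\subsection{Expansive homeomorphisms}

Let $\ph$ be expansive, and fix $c>0$ such that $d(\ph^ix,\ph^iy)\leq2c$ for all $i\in\Z$ only when $x=y$. Put
\[R^s=\{(x,y)\mid d(\ph^ix,\ph^iy)\leq c\text{ for all }i\geq0\}.\]
The set $R^s(x)$ is the \emph{local stable set} of $x$. Compactness gives the usual uniform form of expansiveness: for every $\theta>0$ there is $m(\theta)\geq1$ such that
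\begin{equation}\label{eq:uniform}
\max_{|i|\leq m(\theta)}d(\ph^ix,\ph^iy)\leq2c\quad\Longrightarrow\quad d(x,y)<\theta.
\end{equation}
It follows that $G^s=\bigcup_nR^s_n$ is the \emph{stable equivalence relation}, consisting of the pairs with $d(\ph^ix,\ph^iy)\to0$ as $i\to\infty$.

We use Ma\~n\'e's theorem \cite{Mane} that a compact metric space carrying an expansive homeomorphism has finite covering dimension.

\begin{thm}\label{thm:expansive}
The relation $R^s$ is contracting and has narrow tubes. Consequently, for every complete subspace $T$,
\[\dad G^s|T=\asdim G^s|T=\max_{x\in X}\dim R^s(x).\]
\end{thm}

\begin{proof}
The relation is closed, reflexive, and symmetric, and \ref{C1} follows from \eqref{eq:uniform}. Let $m=m(c)$, and choose $\eta>0$ such that $d(x,y)\leq\eta$ implies $d(\ph^ix,\ph^iy)\leq c$ for $|i|\leq m$.

Let $(x,z)\in R^s\circ R^s$ with $d(x,z)\leq\eta$. Then $d(\ph^ix,\ph^iz)\leq c$ for $-1\leq i\leq m$ by the choice of $\eta$, and for $i\geq m$ by \eqref{eq:uniform}. This proves \ref{C2}.

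For $k\geq0$ consider the metric $d_k(x,y)=\max_{0\leq i\leq k}d(\ph^ix,\ph^iy)$. We have
\begin{equation}\label{eq:ends}
d_k(x,y)\leq2c,\quad d(x,y)\leq\eta,\quad d(\ph^kx,\ph^ky)\leq\eta
\quad\Longrightarrow\quad d_k(x,y)\leq c.
\end{equation}
Indeed, times within $m$ of $0$ or $k$ are handled by the choice of $\eta$, and the remaining ones by \eqref{eq:uniform}.

Let $e=\dim X$. By Lemma \ref{lem:uniform}, applied to the relation $X\times X$, there are $\beta\in(0,c]$ and an open cover $O_0,\dots,O_e$ of $X$ by sets whose $\beta$-components have diameter at most $\eta$. By \eqref{eq:uniform} and uniform continuity, there is $\tau>0$ such that every $\tau$-step $(x,y)$ satisfies $d(\ph^ix,\ph^iy)<\beta$ for all $i\geq0$. Put $q=(e+1)^2$.

Given $k$ and $0\leq u,v\leq e$, consider the equivalence relation on the open set $O_u\cap\ph^{-k}(O_v)$ generated by the pairs with $d_k<\beta$. Let $\W_{uv}$ be the family of its classes. These $q$ families form an open cover of $X$, and \ref{T2} holds by the choice of $\tau$.

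Every class has $d_k$-diameter at most $c$. To see this, take a sequence $x_0,x_1,\dots$ in $O_u\cap\ph^{-k}(O_v)$ with $d_k(x_j,x_{j+1})<\beta$. It lies in one $\beta$-component of $O_u$, and its image under $\ph^k$ lies in one $\beta$-component of $O_v$. If $d_k(x_0,x_j)\leq c$, then $d_k(x_0,x_{j+1})\leq2c$, and \eqref{eq:ends} improves this to $d_k(x_0,x_{j+1})\leq c$.

It remains to obtain \ref{T1} for a given $\rho$ by taking $k$ large. The closed relations $\{d_k\leq c\}$ decrease to $R^s$. By compactness, each $x$ therefore has a neighbourhood $N_x$ and an integer $k_x$ such that
\[x'\in N_x,\quad d_{k_x}(x',y)\leq c\quad\Longrightarrow\quad y\in B(R^s(x),\rho).\]
Cover $X$ by finitely many of the $N_x$ and let $k$ be the largest of the corresponding $k_x$. Then every set of $d_k$-diameter at most $c$ satisfies \ref{T1}.

The formula now follows from Theorem \ref{thm:formula}.
\end{proof}

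\subsection{Smale spaces}

Let $R^u$, $R^u_n$, and $G^u$ be the relations $R^s$, $R^s_n$, and $G^s$ of $\ph^{-1}$. A Smale space is an expansive system with local product structure. We recall the standard properties that we need \cite[Chapter 7]{Ruelle}, \cite{Putnam,PS}. For $c$ small enough:
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} There is $\gamma>0$ such that for $d(x,y)\leq\gamma$ the set $R^s(x)\cap R^u(y)$ is a single point $[x,y]$, which depends continuously on $(x,y)$. The bracket maps a neighbourhood of $(x,x)$ in $R^u(x)\times R^s(x)$ homeomorphically onto a neighbourhood of $x$ in $X$.
\item\label{S2} If $(x,y)\in G^s$, there is a homeomorphism from a neighbourhood of $x$ in $R^u(x)$ onto a neighbourhood of $y$ in $R^u(y)$ taking $x$ to $y$. The same holds with $s$ and $u$ exchanged.
\item\label{S3} If $\ph$ is topologically mixing, all stable and unstable classes are dense.
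\end{enumerate}

Let $P$ be a non-empty finite $\ph$-invariant set. The union $X^u(P)$ of the unstable classes of its points carries a locally compact topology in which $R^u(y)$ is a compact neighbourhood of $y$. The space $X^s(P)$ is defined likewise. The stable, unstable, and homoclinic groupoids are the \'etale equivalence relations
\[G^s(P)=G^s|X^u(P),\qquad G^u(P)=G^u|X^s(P),\qquad G^h=G^s\cap G^u.\]
The first two carry the topology of Remark \ref{rem:GWY}, and the third carries the inductive limit topology of the sets $R^s_n\cap R^u_n$.

\begin{thm}\label{thm:smale}
In a mixing Smale space all local stable sets have the same dimension $D^s$, and all local unstable sets have the same dimension $D^u$. Moreover,
\[\dad G^s(P)=D^s,\qquad\dad G^u(P)=D^u,\]
\[\dad G^h=\dad\big(G^s(P)\times G^u(P)\big)=\dim X.\]
\end{thm}

\begin{proof}
By \ref{C2}, whenever $(x,x')\in R^s$, the sets $R^s(x)$ and $R^s(x')$ have the following two properties. A neighbourhood of $x'$ in $R^s(x)$ lies in $R^s(x')$. If also $d(x,x')<\eta$, a neighbourhood of $x'$ in $R^s(x')$ lies in $R^s(x)$.

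\emph{Constancy of the dimension.} Let $x,y\in X$ and $x'\in R^s(x)$. By \ref{S3}, there is $w$ unstably equivalent to $x'$ and so close to $y$ that $z=[y,w]$ is defined and $d(y,z)<\eta$. Then $z\in R^s(y)$ is unstably equivalent to $x'$. By \ref{S2} and the preceding paragraph, a closed neighbourhood of $x'$ in $R^s(x)$ embeds in $R^s(y)$. The sum theorem for closed sets gives $\dim R^s(x)\leq\dim R^s(y)$. The unstable case is symmetric.

\emph{The stable and unstable groupoids.} By \ref{S3}, there is a finite $\gamma$-dense set $F\subseteq X^u(P)$. The set $L=\bigcup_{y\in F}R^u(y)$ is compact in $X^u(P)$, and it meets every $R^s(x)$ by \ref{S1}. Thus $X^u(P)$ is complete, and Theorem \ref{thm:expansive} gives $\dad G^s(P)=D^s$. Replacing $\ph$ by $\ph^{-1}$ gives the second formula.

\emph{The product system.} Consider the expansive homeomorphism $\ph\times\ph^{-1}$ of $X\times X$, with the maximum metric. Its local stable sets are the products $R^s(x)\times R^u(y)$. Its stable relation restricts to $G^s(P)\times G^u(P)$ on the complete subspace $X^u(P)\times X^s(P)$, and to $G^h$ on the diagonal.

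We check that the diagonal is complete. Apply mixing to a finite cover of $X$ by open sets of diameter at most $\gamma/2$. For all large $n$ and all $x,y\in X$, we find $w$ with
\[d(\ph^nw,\ph^nx)\leq\gamma/2,\qquad d(\ph^{-n}w,\ph^{-n}y)\leq\gamma/2.\]
Fix such an $n$ for which, in addition, $R^u_{-2n}$ has size at most $\gamma/2$. The point $w'=\ph^{-n}[\ph^nx,\ph^nw]$ satisfies $(x,w')\in R^s_n$ and $d(\ph^{-n}w,\ph^{-n}w')\leq\gamma/2$. So $z=\ph^n[\ph^{-n}w',\ph^{-n}y]$ is defined, with $(y,z)\in R^u_n$ and $(w',z)\in R^s$. By Lemma \ref{lem:scales}\ref{sb}, $(x,z)\in R^s_{n+a}$. As $n$ does not depend on $(x,y)$, the diagonal is complete.

By Theorem \ref{thm:expansive}, it remains to show that
\[\max_{x,y}\dim\big(R^s(x)\times R^u(y)\big)=\dim X.\]
The inequality $\geq$ follows from \ref{S1} and the sum theorem. Conversely, let $(x',y')\in R^s(x)\times R^u(y)$. By the completeness of the diagonal, some point $z$ is unstably equivalent to $x'$ and stably equivalent to $y'$. By \ref{S2}, a small closed neighbourhood of $(x',y')$ in $R^s(x)\times R^u(y)$ embeds in an arbitrarily small neighbourhood of $(z,z)$ in $R^s(z)\times R^u(z)$. By \ref{S1} it embeds in $X$, and the sum theorem finishes the proof.
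\end{proof}

\begin{cor}
For a mixing Smale space, the topological groupoid $G^s(P)$ determines both $D^s$ and $D^u$.
\end{cor}

\begin{proof}
They are its dynamic asymptotic dimension and the dimension of its unit space.
\end{proof}

\subsection{Contracted foliations}

Let $\ph$ be a $C^1$ diffeomorphism of a closed Riemannian manifold $X$. Suppose that it preserves a continuous foliation with $C^1$ leaves, tangent to a continuous subbundle $E$, and that $\|D\ph|_E\|<1$. With an adapted metric, this covers the strong stable foliations of partially hyperbolic diffeomorphisms and of Anosov flows. Such a map need not be expansive.

\begin{cor}
The relation of lying on the same leaf has dynamic asymptotic dimension equal to the rank of $E$, and so does its restriction to any complete subspace. Here $R$ consists of the pairs at leafwise distance at most $c$, for a small $c>0$.
\end{cor}

\begin{proof}
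For small $c$, the relation $R$ is closed, and leafwise distances not exceeding $2c$ are at most twice the corresponding distances in $X$. This gives \ref{C2}, while \ref{C1} follows from $\|D\ph|_E\|<1$. The classes of $G$ are the leaves, and each $R(x)$ has the dimension of a leaf.

To find narrow tubes, take finitely many foliation boxes $Q_l$ with plaques of leafwise diameter at most $c$, and relatively compact open subboxes $Q_l'$ covering $X$. Choose $\tau$ so that a $\tau$-step starting in $Q'_l$ stays in the same plaque of $Q_l$. Let $e$ be the codimension. Given $\rho$, cover the transversal of $Q_l'$ by $e+1$ families of disjoint open sets, so small that the preimage of each in $Q'_l$ lies within $\rho$ of a plaque. These preimages satisfy \ref{T1} and \ref{T2}, with $e+1$ families for each box. Apply Theorem \ref{thm:formula}.
\end{proof}

For instance, the horospherical foliation of the unit tangent bundle of a closed negatively curved $n$-manifold has dynamic asymptotic dimension $n-1$.

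\subsection{The homoclinic dimension is not a sum}

We end with an example showing that $\dim X$ cannot be replaced by $D^s+D^u$ in Theorem \ref{thm:smale}. It is a self-similar version of the dimensionally deficient compacta introduced by Pontryagin \cite{Pontryagin}. The dynamics is specified by a covering map and a contraction, as in the models of Ishii and Smillie \cite{IS} and of Nekrashevych \cite{Nekrashevych}.

\begin{prop}\label{prop:example}
There is a mixing Smale space with $D^s=D^u=2$ and $\dim X\leq3$. For this space,
\[\dad\big(G^s(P)\times G^u(P)\big)<\dad G^s(P)+\dad G^u(P).\]
\end{prop}

\begin{proof}
We carry out one construction twice, starting from a flat surface $S$. In case I, $S$ is the Klein bottle, the quotient of $\R^2$ by $(x,y)\mapsto(x,y+1)$ and $(x,y)\mapsto(x+1,-y)$. In case II, it is the torus $\R^2/\Z^2$. In both cases multiplication by an odd integer $k$ induces a covering $\mu_k\colon S\to S$. Let $o\in S$ be the image of the origin.

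\emph{Step 1: branched covers.} Any $j\geq1$ points of $S$ are the branch set of a connected three-sheeted cover $S_j\to S$ that is totally ramified over each of them. We need a monodromy sending each loop $c_i$ around a branch point to a $3$-cycle. In case I the defining relation is $a^2b^2c_1\cdots c_j=1$, which can be solved in $\Z/3$. In case II it is $[a,b]c_1\cdots c_j=1$, which can be solved because every even permutation of three letters is a commutator.

The surface $S_j$ has Euler characteristic $-2j$. As the degree is odd, it is orientable exactly in case II. We give it the length metric lifted from $S$.

\emph{Step 2: a modification.} Let $M\to S$ be such a cover, branched only over $o$. Triangulate $M$; the number of triangles is even. Define a surface $M'$ and a piecewise linear map $\pi\colon M'\to M$ as follows.
\begin{itemize}
\item In case I, replace every triangle by a M\"obius band. The map $\pi$ is the identity on the $1$-skeleton and sends the interior of each band onto the interior of its triangle.
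\item In case II, take a double cover branched over the barycentres of all the triangles. The preimage of each triangle is a disc, mapped with degree $2$.
\end{itemize}
In both cases $\pi$ is surjective on fundamental groups, and $M'$ has even negative Euler characteristic and the orientability type of $S$. So $M'$ is piecewise linearly homeomorphic to some $S_j$, whose branch points we choose to have rational coordinates with odd denominators. In the resulting metric on $M'$, the map $\pi$ is Lipschitz.

\emph{Step 3: a covering and a contraction.} Choose a large odd $k$ such that $\mu_k$ sends these $j$ branch points to $o$. The composite $M'\to S\xrightarrow{\mu_k}S$ is branched only over $o$, with local degrees $1$ and $3$. Form its fibre product with $M\to S$ over $S\setminus\{o\}$ and fill in the punctures. This gives a closed surface $M_1$ with projections
\[f\colon M_1\to M,\qquad h\colon M_1\to M'.\]
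Since $M\to S$ has local degree $3$ over $o$, the map $f$ is an unbranched covering. The map $h$ is a three-sheeted branched covering. When $k^2>j$ it has a totally ramified point, so $M_1$ is connected and $h$ is surjective on fundamental groups.

Lift the metric of $M$ along $f$. Then $h$ is $1/k$-Lipschitz. For large $k$, the map $\iota=\pi h\colon M_1\to M$ is therefore $1/2$-Lipschitz. It is surjective on fundamental groups. Its degree is non-zero modulo $2$ in case I, and is $\pm6$ in case II.

\emph{Step 4: an expanding map.} Put
\[Y=\{(m_1,m_2,\dots)\in M_1^{\mathbb N}\mid f(m_i)=\iota(m_{i+1})\text{ for all }i\}.\]
This is the inverse limit of the spaces $M_n$ of such sequences of length $n$. Define $p_n\colon M_n\to M$ by $p_n(m_1,\dots,m_n)=f(m_n)$, so that $M_{n+1}$ is the fibre product of $p_n$ and $\iota$. By induction, $p_n$ is a finite covering, and $M_n$ is connected because $\iota$ is surjective on fundamental groups.

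Lift the metric and the triangulation of $M$ along $p_n$. The bonding maps $M_{n+1}\to M_n$ are pullbacks of $\iota$, so they are $1/2$-Lipschitz and have the same degree as $\iota$. Thus $Y$ is connected and $\dim Y\leq 2$. Its second \v Cech cohomology is non-zero, with coefficients $\Z/2$ in case I and $\mathbb Q$ in case II. Hence $\dim Y=2$.

The shift $\sigma\colon Y\to Y$ is a pullback of $f$, so it is a finite covering. Give $Y$ the metric $\sup_i2^{-i}d(m_i,m_i')$. If $m_1$ and $m_1'$ are close, then
\[d(m_1,m_1')=d(\iota m_2,\iota m_2')\leq\tfrac12 d(m_2,m_2'),\]
so $\sigma$ doubles all small distances. Since $Y$ is compact and connected, any two points are joined by a sequence of boundedly many small jumps. Lifting such sequences along $\sigma^n$ shows that every non-empty open set is mapped onto $Y$ by all large powers of $\sigma$.

The natural extension $(\hat Y,\hat\sigma)$ of such an expanding map is a mixing Smale space \cite[Chapter 7]{Ruelle}. Its local stable sets are zero-dimensional, and its local unstable sets project homeomorphically onto neighbourhoods in $Y$. Using subscripts for the two cases, put
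\[X=\hat Y_{\mathrm I}\times\hat Y_{\mathrm{II}},\qquad\ph=\hat\sigma_{\mathrm I}\times\hat\sigma_{\mathrm{II}}^{-1}.\]
This is a mixing Smale space with $D^s=D^u=2$ and $\dim X\leq\dim(Y_{\mathrm I}\times Y_{\mathrm{II}})$.

\emph{Step 5: the product.} Let $\Delta_{\mathrm I}$ and $\Delta_{\mathrm{II}}$ be triangles of the two surfaces $M$. Their preimages under $\pi$ are a M\"obius band $A$ and a disc $A'$. The generator of $H^4(\Delta_{\mathrm I}\times\Delta_{\mathrm{II}},\partial)$ pulls back to an element of the form $u\otimes2$ in
\[H^4(A\times A',\partial)=H^2(A,\partial)\otimes H^2(A',\partial)=\Z/2\otimes\Z,\]
that is, to zero. By Hopf's extension theorem, the restriction of $\pi\times\pi$ to $\partial(A\times A')$ extends to a map from $A\times A'$ to the $3$-sphere $\partial(\Delta_{\mathrm I}\times\Delta_{\mathrm{II}})$.

These extensions agree on overlaps. Composing with $h\times h$, we obtain a modification of $\iota\times\iota$ with values in the $3$-skeleton. It is unchanged over the $3$-skeleton, and it moves each value within a closed cell. It therefore lifts, cell by cell, to a modification of the bonding map from level $n+1$ to level $n$.

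So for every $n$ the space $Y_{\mathrm I}\times Y_{\mathrm{II}}$ maps to a $3$-dimensional polyhedron in such a way that each fibre projects to a set of diameter at most $C$ at level $n$, with $C$ independent of $n$. At level $l\leq n$ this diameter is at most $2^{l-n}C$. The fibres thus become uniformly small as $n\to\infty$, and $\dim(Y_{\mathrm I}\times Y_{\mathrm{II}})\leq3$.

The last assertion follows from Theorem \ref{thm:smale}.
\end{proof}

\appendix
\section{Covering dimension in compact families}\label{app}

The \emph{$\delta$-components} of a subset $A$ of a metric space are the classes of the equivalence relation on $A$ generated by the pairs at distance at most $\delta$.

\begin{lem}\label{lem:colours}
For a compact metric space $C$ the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $\dim C\leq D$;
\item for every $\eps>0$, the space $C$ is covered by $D+1$ finite families, each consisting of pairwise disjoint closed sets of diameter at most $\eps$;
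\item for every $\eps>0$ there are $\delta>0$ and a cover of $C$ by $D+1$ sets whose $\delta$-components have diameter at most $\eps$.
\end{enumerate}
\end{lem}

\begin{proof}
This is classical; see \cite{Engelking}. Under (a), $C$ maps with small fibres to a finite complex of dimension at most $D$. Subdivide it finely, and group the open stars of the vertices of the barycentric subdivision by the dimension of the corresponding simplex. A closed shrinking of the pulled-back cover gives (b).

For (b)$\Rightarrow$(c), take the union of each family, and let $\delta$ be smaller than all the distances between members of one family.

Under (c) we may assume that $\delta\leq\eps$. The open $\delta/2$-neighbourhoods of the $\delta$-components form a cover of multiplicity at most $D+1$ and mesh at most $2\eps$. This gives (a).
\end{proof}

\begin{lem}\label{lem:uniform}
Let $R$ be a closed reflexive relation on a compact metric space $X$, with $\dim R(x)\leq D$ for all $x$. For every $\eps>0$ there is $\delta>0$ such that, for every $x$, the set $B(R(x),\delta)$ is covered by $D+1$ open subsets of $X$ whose $\delta$-components have diameter at most $\eps$.
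\end{lem}

\begin{proof}
For each $x$, apply Lemma \ref{lem:colours}(b) to $R(x)$ with $\eps/2$. Choose $\theta_x\in(0,\eps/4]$ such that different members of one family are more than $3\theta_x$ apart. The open $\theta_x$-neighbourhoods of the unions of the families cover $B(R(x),\theta_x)$, and their $\theta_x$-components have diameter at most $\eps$.

Since $R$ is closed, $R(x')\subseteq B(R(x),\theta_x/2)$ for all $x'$ in a neighbourhood of $x$. Cover $X$ by finitely many such neighbourhoods and let $\delta$ be the least of the corresponding numbers $\theta_x/2$.
\end{proof}

\end{document}
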